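# Linearly many extra seats suffice for group-fair school assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santhini, Munagala, Nasre and Sankar showed that a fractional assignment of students to $m$ schools can be rounded without lowering the utility of any of $g$ overlapping groups. They add $O(g^2)$ seats in time $n^{O(g)}$, or $m+2g$ seats in polynomial time, and they conjectured that $O(g)$ seats suffice. We prove that $\lfloor 3g/2\rfloor-1$ seats suffice, in time $n^{O(g)}$. Some instances need $g-1$. In polynomial time we need only $O(g\min\{g,\log(2+m/g)\})$ seats. We also obtain asymptotically optimal bounds for arbitrary linear side constraints, and we reduce the error for colour-balanced perfect matchings with $k$ colours from $O(k^2)$ to $O(k)$.

## 1. Introduction

### 1.1 The problem

There are $n$ students, $m$ schools with integer capacities $C_j$, and a set $E$ of allowed student–school pairs, called edges.

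A *fractional assignment* is a vector $y\in\mathbb R_{\ge0}^E$ with $\sum_j y_{ij}=1$ for every student $i$. Its *load* at school $j$ is $\ell_j(y)=\sum_i y_{ij}$. It is *feasible* if $\ell_j(y)\le C_j$ for all $j$. The feasible fractional assignments form a polytope $P$ with integral vertices.

An *assignment* $\sigma$ is a fractional assignment with entries in $\{0,1\}$. It is *supported by* $y$ if it uses only edges with $y_{ij}>0$. Its *overflow* is the number of extra seats it needs:
$$\operatorname{ov}(\sigma)=\sum_j\bigl(\ell_j(\sigma)-C_j\bigr)^+ .$$

Each edge carries a vector $q_{ij}\in\mathbb R^g$, where $g\ge1$. Put $q(y)=\sum_{ij}y_{ij}q_{ij}$ and $q_{\max}=\max_{ij}\|q_{ij}\|_\infty$. Vectors are compared coordinatewise. We call $q$ *monotone* if, for each student $i$, the vectors $q_{ij}$ are totally ordered.

The main example is *group utilities*. Student $i$ has utility $u_{ij}\ge0$ for school $j$, and there are $g$ possibly overlapping groups. The $k$th coordinate of $q_{ij}$ is $u_{ij}$ if $i$ is in group $k$, and $0$ otherwise. This $q$ is monotone.

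Given $y^0\in P$, we want an assignment $\sigma$ with $q(\sigma)\ge q(y^0)$ and small overflow. In [SMNS], $y^0$ is the optimum of the convex relaxation of a concave fairness objective, such as Nash welfare, and $q(y^0)$ is their vector $U^*$. Our results hold for every $y^0\in P$.

Existence statements allow real data. Running times refer to rational data, and "poly" means polynomial in the input length.

### 1.2 Previous results

Procaccia, Robinson and Tucker-Foltz [PRT] considered disjoint groups with a common valuation of the schools. They obtained approximate proportionality with $O(g\log g)$ extra seats.

Santhini, Munagala, Nasre and Sankar [SMNS, Theorem 1] achieve $q(\sigma)\ge q(y^0)$ for general group utilities in two ways:

1. in polynomial time, with loads at most $C_j+1+\delta_j$ where $\sum_j\delta_j\le2g$, hence overflow at most $m+2g$;
2. in time $n^{O(g)}$, with overflow $O(g^2)$.

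They conjecture that overflow $O(g)$ is possible. For non-monotone $q$, their two algorithms lose $g\,q_{\max}$ and $O(g^2q_{\max})$ per coordinate, respectively. To my knowledge, these remain the best bounds on total overflow for this problem.

Cembrano, Moraga and Verdugo [CMV] give trade-offs of a different kind, which allow a loss of utility and bound the violation at each school. Hogan, Scott and Tsarev [HST] recently proved a quadratic bound for a closely related problem on perfect matchings.

### 1.3 New results

Throughout, $\mu=2+\min\{m,n\}/g$.

**Theorem 1.** *Let $q$ be monotone and $y^0\in P$. There is an assignment $\sigma$ with*
$$q(\sigma)\ge q(y^0)\qquad\text{and}\qquad \operatorname{ov}(\sigma)\le\lfloor 3g/2\rfloor-1 .$$
*It can be found in time $\mu^{O(g)}\cdot\mathrm{poly}$.*

This proves the conjectured bound within the running time of the second algorithm of [SMNS]. It is within a factor $3/2$ of optimal as $g\to\infty$, since overflow $g-1$ can be necessary (Section 7).

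Take $y^0$ to be the average of the $g$ groups' favourite feasible assignments. Theorem 1 then gives *exact* proportionality with fewer than $3g/2$ extra seats, which also removes the logarithm from the bound of [PRT].

**Theorem 2.** *Let $q$ be arbitrary, $y^0\in P$, and $t\ge1$ an integer. In deterministic time $\mu^{O(g/t)}\cdot\mathrm{poly}$ one can compute a fractional assignment $y'$, not necessarily feasible, such that:*

- *$q(y')=q(y^0)$, and $y'$ has $O(g)$ fractional entries;*
- *every assignment supported by $y'$ has overflow $O(g\min\{t,\log\mu\})$, and has loads at most $C_j+1+\delta_j$ with $\delta_j\ge 0$ and $\sum_j\delta_j\le2g$.*

*In the same time one can find an assignment $\sigma$ supported by $y'$ with either of the following guarantees:*

*(a) $q(\sigma)\ge q(y^0)$, if $q$ is monotone;*

*(b) $\|q(\sigma)-q(y^0)\|_\infty=O(\sqrt g\,q_{\max})$, for any $q$.*

For $t=g$ the running time is polynomial, even when $g$ is part of the input. So one polynomial-time algorithm achieves both guarantees of [SMNS, Theorem 1] at once.

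| Quantity | [SMNS] | This paper |
|---|---|---|
| Overflow in time $n^{O(g)}$ | $O(g^2)$ | $\lfloor 3g/2\rfloor-1$ |
| Overflow in polynomial time | $m+2g$ | $O(g\min\{g,\log(2+m/g)\})$ |
| Arbitrary $q$, time $n^{O(g)}$: overflow | $O(g^2)$ | $O(g)$ |
| Arbitrary $q$, time $n^{O(g)}$: error | $O(g^2q_{\max})$ | $O(\sqrt g\,q_{\max})$ |

The last two bounds are optimal up to constants. The rank constraints studied in [SMNS] are monotone, so the first two rows apply to them too.

The next statement was proved in [HST] with $O(k^2)$ in place of $O(k)$. For a subgraph $F$, write $h(F)$ for the sum of $h$ over the edges of $F$.

**Corollary 3.** *Let $G$ be $K_{n,n}$ or $K_{2n}$, and let $h:E(G)\to\mathbb R^k$ satisfy $\|h(e)\|_1\le1$ for all $e$. Then $G$ has a perfect matching $M$ with*
$$\Bigl\|h(M)-\tfrac{n}{|E(G)|}\,h(G)\Bigr\|_1=O(k).$$

We do not obtain overflow $O(g)$ in polynomial time for unbounded $g$. Section 7 shows that this would give a polynomial-time algorithm for necklace halving with linearly many cuts.

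### 1.4 Method and credit

The proofs in [SMNS] and [HST] reduce to $O(g)$ paths, each with its own fractional value. They then cut each path $O(g)$ times, using a theorem of Stromquist and Woodall [SW] that was applied to matchings earlier in [GRSZ].

We instead round all paths together, one binary digit at a time. Each digit needs only $g$ cuts in total. The key point is that a cut made at the digit of value $h$ costs only $h$ seats, so the costs form a geometric series.

Several ingredients are borrowed:

- Digit-by-digit rounding is classical in discrepancy theory [LSV].
- Halving and keeping the cheaper half is the idea of [SW].
- The reduction to paths, and giving a split student her better school, follow [SMNS].
- Repeatedly refining only the fractional blocks, as in Section 5, is the idea of Alon and Graur [AG].

We use two published theorems as tools. Corollary 3 also uses one lemma of [HST], stated in Section 6.

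**Hobby–Rice theorem [HR].** *For every integrable $f:[0,L]\to\mathbb R^g$ there is a step function $s:[0,L]\to\{-1,1\}$ with at most $g$ sign changes such that $\int_0^L sf=0$.*

**Spencer's theorem [Sp]; algorithmic form [LRR].** *Given $O(g)$ vectors in $[-1,1]^g$, one can find in deterministic polynomial time signs such that the signed sum has $\ell_\infty$-norm $O(\sqrt g)$.*

Spencer's theorem is needed only for Theorem 2(b).

## 2. Rounding a flow

A *network* is a finite directed graph $(V,A)$ with arc weights $w_a\in\mathbb R^g$ and integer demands $b(v)$ that sum to zero. For $x\in[0,1]^A$ define
$$w(x)=\sum_a x_aw_a,\qquad \Delta_x(v)=\sum_{a\text{ into }v}x_a-\sum_{a\text{ out of }v}x_a-b(v).$$
The imbalances $\Delta_x(v)$ sum to zero. The *excess* of $x$ is
$$\operatorname{ex}(x)=\sum_v\Delta_x(v)^+=\tfrac12\|\Delta_x\|_1 .$$

To *subdivide* an arc $a$ is to replace it by a directed path. The arcs of this path are the *pieces* of $a$. They have nonnegative *shares* that sum to $1$, and a piece with share $\lambda$ has weight $\lambda w_a$. The new vertices have demand $0$. Copying $x_a$ to every piece changes neither $w(x)$ nor $\operatorname{ex}(x)$. A subdivision of a subdivision is again a subdivision, with the shares multiplied.

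Forests and cycles always refer to the underlying undirected multigraph. The *cycle rank* of a graph is the least number of edges whose removal leaves a forest. It equals the dimension of the space of real circulations. A vector is *dyadic* if its entries are rationals whose denominators are powers of two.

**Lemma 4 (one digit).** *Let $h=2^{-k}$ with $k\ge1$. Suppose all entries of $x\in[0,1]^A$ are multiples of $h$, and the fractional arcs of $x$ form a forest. Then on some subdivision there is a vector $x'$ with entries in $[0,1]$ such that:*

- *all entries of $x'$ are multiples of $2h$;*
- *the fractional arcs of $x'$ form a forest;*
- *$w(x')=w(x)$ and $\operatorname{ex}(x')\le\operatorname{ex}(x)+gh$.*

*Proof.* Call an arc *odd* if $x_a/h$ is odd. Since $1/h$ is even, odd arcs are fractional, so they form a forest. If there are none, take $x'=x$.

Call a vertex *odd* if it meets an odd number of odd arcs. At an odd vertex $v$ the integer $\Delta_x(v)/h$ is odd, because $b(v)/h$ is even. Hence
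$$|\Delta_x(v)|\ge h\quad\text{at every odd vertex }v. \tag{1}$$

Partition the odd arcs into undirected paths by repeatedly removing a path between two leaves. Each removal isolates the two leaves and preserves the parity of all other degrees. So every odd vertex is an end of exactly one path, and no other vertex is an end of any path.

Traverse these paths one after another, and list their arcs in order as $a_1,\dots,a_L$. Put $\varepsilon_r=1$ if $a_r$ is traversed forwards, and $\varepsilon_r=-1$ otherwise. Identify $a_r$ with the interval $[r-1,r]$ in the direction of traversal, and let $f=\varepsilon_rw_{a_r}$ on that interval. Let $s$ be the function given by the Hobby–Rice theorem.

Subdivide the arcs at the sign changes of $s$, with shares equal to lengths. Then $s$ has a constant value $s_p$ on each piece $p$. Put $\eta_p=\varepsilon_rs_p$ for each piece $p$ of $a_r$, and $\eta=0$ on all other arcs. Then $w(\eta)=\int sf=0$.

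Consider the two vectors $x+h\eta$ and $x-h\eta$. Both have weight $w(x)$. Their entries are multiples of $2h$ in $[0,1]$. Their fractional arcs are pieces of fractional arcs of $x$, so they form a forest. It remains to show that one of the two has small excess.

A piece $p$ traversed from $u$ to $v$ contributes $s_p$ to the net inflow of $\eta$ at $v$, and $-s_p$ at $u$. At an interior vertex of a path, the two contributions cancel unless $s$ changes sign there. In that case they sum to $\pm2$. So the net inflow of $\eta$ can be written as $\beta+\gamma$, where:

- $\beta(v)=\pm1$ at odd vertices, and $\beta(v)=0$ elsewhere;
- $\|\gamma\|_1\le2g$.

By (1), $|h\beta(v)|\le|\Delta_x(v)|$ at every vertex. Therefore
$$|\Delta_x(v)+h\beta(v)|+|\Delta_x(v)-h\beta(v)|=2|\Delta_x(v)| .$$
Summing over $v$ and applying the triangle inequality to $\gamma$ gives
$$\|\Delta_{x+h\eta}\|_1+\|\Delta_{x-h\eta}\|_1\le2\|\Delta_x\|_1+4gh .$$
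Thus the average excess of the two vectors is at most $\operatorname{ex}(x)+gh$. Let $x'$ be the one with smaller excess. ∎

**Proposition 5 (flow rounding).** *Let $x\in[0,1]^A$ be dyadic, and let its fractional arcs form a graph of cycle rank $c$. Then on some subdivision there is a $\{0,1\}$-vector $z$ with*
$$w(z)=w(x)\qquad\text{and}\qquad\operatorname{ex}(z)<\operatorname{ex}(x)+g+c/2 .$$

*Proof.* Choose $c$ fractional arcs whose removal makes the fractional arcs a forest. Subdivide each of them into three pieces, giving the middle piece share $0$. Round the value on each middle piece to a nearest integer.

This preserves the weight and raises the excess by at most $c/2$. The fractional arcs now form a forest, and all entries are multiples of $2^{-k}$ for some $k\ge1$.

Apply Lemma 4 with $h=2^{-k},2^{-k+1},\dots,1/2$. The excess rises by at most $g(1-2^{-k})<g$. ∎

## 3. Sparse fractional assignments

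For $y\in P$, let $\dim(y)$ be the dimension of the smallest face of $P$ containing $y$. Equivalently, it is the dimension of the space $D(y)$ of directions $v$ such that $y\pm\epsilon v\in P$ for some $\epsilon>0$.

Introduce a new vertex $\rho$. Let $H(y)$ be the graph formed by the edges $ij$ with $0<y_{ij}<1$, together with an edge $j\rho$ for every school $j$ of non-integer load. Isolated vertices are omitted.

**Lemma 6.**

*(i) Every vertex of $H(y)$ has degree at least $2$, and $H(y)$ has cycle rank at most $\dim(y)$.*

*(ii) Given $y^0\in P$, one can find in polynomial time $y\in P$ with $q(y)=q(y^0)$ and $\dim(y)\le g$.*

*(iii) One can also find in polynomial time $y\in P$ with $q(y)\ge q(y^0)$ and $\dim(y)\le g-1$.*

*Proof.* (i) Direct the edges from students to schools and from schools to $\rho$. Give $ij$ the value $y_{ij}$, and give $j\rho$ the fractional part of $\ell_j(y)$. The net inflow at every vertex is an integer; at $\rho$ this holds because $\sum_j\ell_j(y)=n$. No edge value is an integer, so no vertex has degree $1$.

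Now restrict a circulation on $H(y)$ to the student–school edges. The resulting direction changes only fractional entries of $y$ and preserves each student's sum. It changes only non-integer loads, and these are strictly below capacity. So it lies in $D(y)$. The restriction map is injective, by conservation at the schools.

(ii) Take a vertex $y$ of $\{y\in P:q(y)=q(y^0)\}$. Then $q$ is injective on $D(y)$.

(iii) Fix only the first $g-1$ coordinates of $q(y)$ at their values for $y^0$. Take a vertex of the resulting polytope that maximizes the last coordinate. The map given by the first $g-1$ coordinates of $q$ is injective on $D(y)$. ∎

**Normalization.** After choosing $y$ by Lemma 6, we delete the edges with $y_{ij}=0$ and lower each $C_j$ to $\lceil\ell_j(y)\rceil$. This keeps $y$ feasible, does not increase $\dim(y)$, and does not decrease the overflow of any remaining assignment. So it suffices to work in this normalized instance.

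For the rest of this section, assume that the instance is normalized and $\dim(y)\le g$. Write $H=H(y)$. Students outside $H$ have only one edge, so their schools are fixed. Schools outside $H$ cannot overflow. By Lemma 6(i),
$$\sum_{v\in V(H)}(\deg v-2)=2\bigl(|E(H)|-|V(H)|\bigr)\le2g, \tag{2}$$
and every term of the sum is nonnegative.

Each school $j$ of $H$ has at least one seat left after the fixed students are placed. So every assignment $\sigma$ satisfies
$$\ell_j(\sigma)\le C_j+1+(\deg j-2). \tag{3}$$
Together, (2) and (3) give the per-school guarantee of [SMNS].

**Threads.** Call a student of $H$ *ordinary* if her degree is $2$, and *special* otherwise. Call a school a *link* if it has degree $2$ and both its neighbours are ordinary students. As an exception, in each cycle made only of links and ordinary students, declare one school not to be a link.

The ordinary students and links then split into *threads*
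$$j_0,\,i_1,\,j_1,\,\dots,\,i_L,\,j_L .$$
Here $j_1,\dots,j_{L-1}$ are links, while $j_0$ and $j_L$ are not links and may coincide. We call $j_{r-1}$ the *left* school of $i_r$, and $j_r$ her *right* school.

Number the ordinary students $1,\dots,N$, thread by thread. The *word* of an assignment is the vector in $\{0,1\}^N$ whose $i$th entry is $1$ if student $i$ goes right. A *change* of a vector $z$ is an index $i$ with $z_i\ne z_{i+1}$.

**Lemma 7.**

*(i) There are $O(g)$ threads and $O(g)$ edges at special students. Also $N=O(g\mu)$.*

*(ii) The value of $y$ on a student's right edge is constant along each thread.*

*(iii) If the word of $\sigma$ has $R$ changes, then $|\operatorname{ov}(\sigma)-R/2|=O(g)$.*

*Proof.* (i) Let $X$ consist of $\rho$ and the vertices of degree at least $3$. By (2), the total degree of $X$ is at most $6g+2$. A non-link school of $H$ either lies in $X$, or has degree $2$ and a neighbour in $X$, or is one of at most $g$ exceptions, each of degree $2$.

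Hence only $O(g)$ edges of $H$ meet non-link schools. These include all edges at special students and the end edges of all threads. A thread with $L$ students has $L-1$ links, so $N\le\min\{n,m+O(g)\}=O(g\mu)$.

(ii) A link is not adjacent to $\rho$, so its load is an integer. Its two fractional entries therefore sum to $1$. The same holds at an ordinary student, and the claim follows.

(iii) By normalization, a link has exactly one seat left after the fixed students are placed. It overflows, by one, exactly when its two students have the consecutive entries $1,0$.

The pattern $1,0$ occurs between $(R-1)/2$ and $(R+1)/2$ times in the word. Only $O(g)$ occurrences straddle two threads. The non-link schools contribute $O(g)$ overflow in total, by the edge count in (i). ∎

## 4. Proof of Theorem 1

Choose $y$ by Lemma 6(iii) and normalize. We need an assignment $\sigma$ with $q(\sigma)\ge q(y)$ and overflow at most $\lfloor3g/2\rfloor-1$.

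**Reduction to dyadic $y$.** The smallest face containing $y$ has integral vertices. So $y$ is a limit of dyadic points $y^{(\nu)}$ of that face, and each has $\dim(y^{(\nu)})\le g-1$.

Suppose each $y^{(\nu)}$ has an assignment as required. There are finitely many assignments, so a single $\sigma$ works for infinitely many $\nu$, and then $q(\sigma)\ge q(y)$. It therefore suffices to prove existence for dyadic $y\in P$ with $\dim(y)\le g-1$.

**The network.** For each student $i$, list the schools with $y_{ij}>0$ as $j_1,\dots,j_p$, so that $q_{ij_1}\le\dots\le q_{ij_p}$. Create vertices $v_1,\dots,v_p$ for this student, with $b(v_1)=-1$ and $b(v_r)=0$ for $r>1$. Add the following arcs:

- *chain arcs* $v_r\to v_{r+1}$, with value $\sum_{r'>r}y_{ij_{r'}}$ and weight $q_{ij_{r+1}}-q_{ij_r}\ge0$;
- *exit arcs* $v_r\to j_r$, with value $y_{ij_r}$ and weight $0$.

Give school $j$ the demand $\lfloor\ell_j(y)\rfloor$. If $\ell_j(y)$ is not an integer, add an arc $j\to\rho$ of weight $0$, whose value is the fractional part of $\ell_j(y)$. Give $\rho$ the demand $n-\sum_j\lfloor\ell_j(y)\rfloor$.

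The arc values form a dyadic vector $x$ with $\operatorname{ex}(x)=0$. Let $q^{\rm low}$ be the sum over all students of their lowest vectors $q_{ij_1}$. Telescoping gives
$$q(y)=q^{\rm low}+w(x).$$

Contracting the chains turns the graph of fractional arcs into $H(y)$ and preserves its cycle rank. That rank is therefore at most $g-1$.

Proposition 5 gives a $\{0,1\}$-vector $z$ on a subdivision with $w(z)=w(x)$ and $\operatorname{ex}(z)<(3g-1)/2$. Since $\operatorname{ex}(z)$ is an integer,
$$\operatorname{ex}(z)\le\lfloor3g/2\rfloor-1. \tag{4}$$

**The assignment.** Fix a student $i$. Let $u$ be the head of the last piece of her chain with $z=1$. If there is no such piece, let $u=v_1$. Let $v_r$ be the first original chain vertex at or after $u$. Assign $i$ to $j_r$. Doing this for every student defines $\sigma$.

**Utility.** All pieces of the chain have nonnegative weight, and those with $z=1$ lie before $v_r$. Their total weight is thus at most $q_{ij_r}-q_{ij_1}$. Summing over the students gives
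$$q(\sigma)\ge q^{\rm low}+w(z)=q(y).$$

**Overflow.** Consider the directed path that runs from $u$ along the chain to $v_r$, and then along the exit arc to $j_r$. Call student $i$ *seated* if $z=1$ on this whole path.

Suppose $i$ is not seated, and let $v$ be the tail of the first piece of the path with $z=0$. Since $z$ vanishes on the chain after $u$, no flow leaves $v$. Either one unit enters $v$, or $v=v_1$, which has demand $-1$. In both cases $\Delta_z(v)=1$.

This vertex $v$ is not a school, and it belongs to student $i$ alone. So the number of unseated students is at most the sum of $\Delta_z(v)^+$ over non-school vertices.

Each seated student assigned to $j$ sends one unit of flow into $j$. The outflow from $j$ is at most $\lceil\ell_j(y)\rceil-\lfloor\ell_j(y)\rfloor$. So the number of seated students at $j$ is at most
$$\lceil\ell_j(y)\rceil+\Delta_z(j)\le C_j+\Delta_z(j)^+ .$$

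Each unseated student adds at most one to the overflow. Hence $\operatorname{ov}(\sigma)\le\operatorname{ex}(z)$, and (4) completes the existence proof.

**Algorithm.** Return to the point $y$ given by Lemma 6(iii). By Lemma 7(iii), the assignment whose existence we just proved has a word with at most $R$ changes, for some $R=\Theta(g)$. The number of such words is at most
$$2\sum_{r\le R}\binom Nr\le2\left(\frac{e(N+R)}{R}\right)^{R}=\mu^{O(g)} .$$
By Lemma 7(i), there are $2^{O(g)}$ ways to assign the special students. We try all combinations. ∎

## 5. Proof of Theorem 2

We first specialize Proposition 5 to a path. A *break* of $z\in[0,1]^N$ is an index $i<N$ such that $(z_i,z_{i+1})$ is neither $(0,0)$ nor $(1,1)$. Every change is a break.

**Lemma 8.** *Let $w_1,\dots,w_N\in\mathbb R^g$. Let $x\in[0,1]^N$ be constant on each of $K$ intervals that partition $\{1,\dots,N\}$. Put $R=4g+2K+2$. Then there is $z\in[0,1]^N$ with at most $g$ fractional entries and at most $R$ breaks such that*
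$$\sum_iz_iw_i=\sum_ix_iw_i . \tag{5}$$
*It can be found by solving at most $3^{R+1}\sum_{r\le R}\binom Nr$ linear programs.*

*Proof.* First let $x$ be dyadic. Regard it as a vector on a directed path with $N$ arcs, with weights $w_i$ and all demands zero. Then $\operatorname{ex}(x)\le(K+1)/2$.

Proposition 5 with $c=0$ gives a $\{0,1\}$-vector $z'$ on a subdivision, with the same weight and $\|\Delta_{z'}\|_1<2g+K+1$. So $z'$ changes value at most $2g+K+1$ times along the path.

Let $z_i$ be the average of $z'$ over the pieces of arc $i$, weighted by their shares. Then (5) holds. If $i$ is a break of $z$, then $z'$ changes value inside the union of arcs $i$ and $i+1$. Each change lies inside at most two such unions, so $z$ has at most $R$ breaks.

The vectors with at most $R$ breaks form a finite union of faces of the cube $[0,1]^N$. Each face is specified by at most $R$ break positions and a symbol $0$, $1$ or "free" for each resulting interval. There are at most $3^{R+1}\sum_{r\le R}\binom Nr$ such faces, and their union is compact.

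A general $x$ is a limit of dyadic vectors that are constant on the same intervals. By compactness, one of the faces contains a solution of (5) for $x$ as well. Try every face, and return a vertex of a nonempty solution polytope. Since (5) consists of $g$ equations, this vertex has at most $g$ fractional entries. ∎

Now choose $y$ by Lemma 6(ii), normalize, and form the threads. For an ordinary student $i$, let $x_i$ be the value of $y$ on her right edge. Let $w_i$ be the vector of her right edge minus the vector of her left edge. Put
$$\tau=\min\{t,\lceil\log_2\mu\rceil\},\qquad B=\lceil\mu^{1/\tau}\rceil\ge2 .$$

**Rounding from coarse to fine.** We maintain a vector $z\in[0,1]^N$ satisfying (5), and a family of disjoint *live* intervals. The vector $z$ is constant on each live interval and integral outside them.

Initially $z=x$. We cut the threads into live intervals of length at most $\mu\le B^\tau$. By Lemma 7, $O(g)$ intervals suffice, and $z$ has $O(g)$ changes.

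In round $r=1,\dots,\tau$, do the following.

1. Split each live interval into at most $B$ consecutive blocks, each of length at most $B^{\tau-r}$.
2. Treat each block as one item. Its weight is the sum of its $w_i$, and its value is its current value of $z$. The resulting sequence has $O(gB)$ items and is constant on each of $O(g)$ intervals.
3. Apply Lemma 8 to this sequence, and give each block its new value.
4. Let the blocks with fractional values be the new live intervals. There are at most $g$ of them.

Each round preserves (5). New changes of $z$ appear only at the ends of old live intervals or at the breaks produced in step 3. So each round adds $O(g)$ changes.

After round $\tau$, the live intervals are single students. Thus the final $z$ has at most $g$ fractional entries and $O(g\tau)$ changes.

**Running time.** There are two cases.

- Suppose $\tau=\lceil\log_2\mu\rceil$. Then $B=2$, so each round has only $O(g)$ items, and every vector on them has $O(g)$ breaks. In step 3 we skip the enumeration and take any vertex of the set of solutions in the whole cube. The time is polynomial.
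- Otherwise $\tau=t<\log_2\mu$. Then $\mu^{1/t}>2$, so $B\le\mu^{2/t}$. Step 3 solves $B^{O(g)}=\mu^{O(g/t)}$ linear programs.

In every linear program, the right-hand side is $\sum_ix_iw_i$ minus a sum of some of the $w_i$. So bit lengths stay polynomial.

**The fractional assignment.** Obtain $y'$ from $y$ by giving each ordinary student $i$ the value $z_i$ on her right edge and $1-z_i$ on her left edge. By (5), $q(y')=q(y)=q(y^0)$. The fractional entries of $y'$ belong to the special students and to at most $g$ ordinary students. There are $O(g)$ such entries.

The word of any assignment supported by $y'$ differs from $z$ in at most $g$ places, so it has $O(g\tau)$ changes. By Lemma 7(iii), the assignment has overflow $O(g\tau)$. The per-school bound follows from (2) and (3).

**Part (a).** Give each student an edge whose vector is largest among her edges in the support of $y'$. Then $q(\sigma)\ge q(y')$.

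**Part (b).** Let $k\ge1$ be the least integer with $2^k\ge g$. Round the fractional entries of $y'$ up or down to adjacent multiples of $2^{-k}$, keeping each student's sum equal to $1$. This moves $q$ by $O(q_{\max})$ in the $\ell_\infty$-norm.

Now take $h=2^{-k},\dots,1/2$ in turn. Each student has an even number of entries that are odd multiples of $h$. Pair these entries within each student, which gives $O(g)$ pairs in total. In each pair $\{e,e'\}$, raise one entry by $h$ and lower the other by $h$.

Choose the directions by applying Spencer's theorem to the vectors $q_e-q_{e'}$, suitably scaled. This step moves $q$ by $O(h\sqrt g\,q_{\max})$. Zero entries never change, so the process ends with an assignment supported by $y'$. The total error is $O(\sqrt g\,q_{\max})$. ∎

## 6. Proof of Corollary 3

View $K_{n,n}$ as $n$ students and $n$ schools of capacity $1$. Apply Theorem 2 with $q=h$, $g=k$, $t=1$ and $y^0\equiv1/n$. Let $\sigma$ be any assignment supported by $y'$.

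Since $y'$ has $O(k)$ fractional entries,
$$\|h(\sigma)-h(K_{n,n})/n\|_1=O(k).$$
The number of empty schools equals $\operatorname{ov}(\sigma)=O(k)$. Move the surplus students to the empty schools. This gives a perfect matching and adds $O(k)$ to the error.

For $K_{2n}$, Lemma 3.1 of [HST] states that, under the same assumption on $h$, there is a spanning subgraph $K_{n,n}$ with
$$\Bigl\|\frac{h(K_{n,n})}{n}-\frac{h(K_{2n})}{2n-1}\Bigr\|_1=O(\sqrt k).$$
Apply the bipartite case to this subgraph. ∎

## 7. Lower bounds and remaining questions

**Overflow $g-1$ can be necessary in Theorem 1.** An example of this kind appears in [CMV]. Take $g$ students, each forming her own group. One school has capacity $1$ and utility $1$ for everyone. Another has capacity $g-1$ and utility $0$.

The fractional Nash optimum gives each group utility $1/g$, which is also its proportional share. An assignment that matches these utilities sends everyone to the first school. Its overflow is $g-1$.

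**The error in Theorem 2(b) is optimal.** Let $g$ be a power of two, and take $g$ students with two private schools each. Give the two edges of student $i$ the vectors $a_i$ and $-a_i$, where $a_i$ is the $i$th column of a Hadamard matrix.

Then $y^0\equiv1/2$ has $q(y^0)=0$. Every assignment has $\|q(\sigma)\|_2=g$, and hence $\|q(\sigma)\|_\infty\ge\sqrt g$.

**The overflow in Theorem 2(b) is optimal for $t=1$.** Take $g$ disjoint cycles, each alternating between $L$ students and $L$ schools of capacity $1$. In cycle $k$, give each student's clockwise edge the unit vector $e_k$, and her other edge $-e_k$.

Again $y^0\equiv1/2$ has $q(y^0)=0$. If cycle $k$ has no overflow, then coordinate $k$ of $q(\sigma)$ is $\pm L$. Since $L$ is arbitrary, any error bound that depends only on $g$ and $q_{\max}$ requires overflow at least $g$.

**Polynomial time.** In *necklace halving*, we are given a string of beads in $k$ colours, with $2a_c$ beads of colour $c$. We must cut the string and divide the pieces between two thieves, so that each gets $a_c$ beads of every colour $c$.

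Alon and Graur [AG] do this in polynomial time with $O(k\log M)$ cuts, where $M$ is the largest number of beads of one colour. I know of no polynomial-time algorithm that uses $O(k)$ cuts.

**Proposition 9.** *Suppose a polynomial-time algorithm achieves $q(\sigma)\ge q(y^0)$ with overflow at most $s(g)$ for group utilities. Then necklace halving can be solved in polynomial time with at most $4s(2k)+1$ cuts.*

*Proof.* For a necklace with $L$ beads, create students $1,\dots,2L$ and schools $0,\dots,2L$ of capacity $1$. Student $i$ may go left to school $i-1$ or right to school $i$.

For each colour $c$ create two groups, $c^{\rm R}$ and $c^{\rm L}$. If bead $r$ has colour $c$, then:

- student $2r-1$ belongs to $c^{\rm R}$ and has utility $1$ for going right;
- student $2r$ belongs to $c^{\rm L}$ and has utility $1$ for going left.

All other utilities are $0$. The point $y^0\equiv1/2$ is feasible and gives both groups of colour $c$ utility $a_c$.

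Run the algorithm and write $s=s(2k)$. Each consecutive pattern "right, left" costs one extra seat. So the students' directions change at most $2s+1$ times.

Give bead $r$ to the first thief exactly when student $2r-1$ goes right. This uses at most $2s+1$ cuts. The first thief receives $a_c+d_c$ beads of colour $c$, for some $d_c\ge0$.

At least $a_c$ of the $2a_c$ students in $c^{\rm L}$ go left. So for at least $d_c$ beads $r$ of colour $c$, both students go to school $2r-1$. Hence $\sum_cd_c\le s$. Handing the surplus beads to the second thief takes at most $2s$ further cuts. ∎

Two questions remain open. The optimal number of extra seats lies between $g-1$ and $\lfloor3g/2\rfloor-1$; is it $g-1$? And can overflow $O(g)$ be reached in time polynomial in $g$?

## References

[AG] N. Alon and A. Graur. Efficient splitting of measures and necklaces. arXiv:2006.16613, 2020.

[CMV] J. Cembrano, A. Moraga and V. Verdugo. Near-feasible fair allocations in two-sided markets. arXiv:2506.01178, 2025.

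[GRSZ] F. Grandoni, R. Ravi, M. Singh and R. Zenklusen. New approaches to multi-objective optimization. *Mathematical Programming* 146, 2014.

[HR] C. R. Hobby and J. R. Rice. A moment problem in $L_1$ approximation. *Proceedings of the AMS* 16, 1965.

[HST] E. Hogan, A. Scott and D. Tsarev. Colour-balanced subgraphs. arXiv:2604.09449, 2026.

[LRR] A. Levy, H. Ramadas and T. Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. IPCO 2017.

[LSV] L. Lovász, J. Spencer and K. Vesztergombi. Discrepancy of set-systems and matrices. *European Journal of Combinatorics* 7, 1986.

[PRT] A. D. Procaccia, I. Robinson and J. Tucker-Foltz. School redistricting: wiping unfairness off the map. SODA 2024.

[SMNS] Santhini K. A., K. Munagala, M. Nasre and G. S. Sankar. Group fairness and multi-criteria optimization in school assignment. FORC 2025; arXiv:2403.15623.

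[Sp] J. Spencer. Six standard deviations suffice. *Transactions of the AMS* 289, 1985.

[SW] W. Stromquist and D. R. Woodall. Sets on which several measures agree. *Journal of Mathematical Analysis and Applications* 108, 1985.
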